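\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\Ke}{\mathbb K_e}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Limit Measures on the Spectra of Non-Hyperbolic Algebraic Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Batsis and Kempton constructed a limit measure on the spectrum of $\beta>1$ by counting differences of $\{0,1\}$ polynomials in $\beta$, assuming that $\beta$ has no Galois conjugate on the unit circle. We show that the limit exists for every $\beta>1$. For roots of $\{-1,0,1\}$ polynomials we give a necessary and sufficient condition for it to be non-zero and locally finite in the expanding space, and we show that convergence is then exponentially fast. For a Salem number the condition is that the Bernoulli convolution has correlation dimension less than one. We also disprove two conjectures of Batsis and Kempton on Pisot numbers of large degree.
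\end{abstract}

\section{Introduction}

The spectrum of a real number $\beta>1$ with digits $-1,0,1$ is the set
\[
X(\beta):=\Big\{\sum_{i=1}^n c_i\beta^{n-i}: n\in\mathbb N,\ c_i\in\{-1,0,1\}\Big\}.
\]
Each of its points is a difference of two sums with digits $0$ and $1$, often in many ways. We count these ways by
\[
\N_n(x):=\#\Big\{(a,b)\in\{0,1\}^n\times\{0,1\}^n:\sum_{i=1}^n(a_i-b_i)\beta^{n-i}=x\Big\},
\]
and write $\mu_n:=4^{-n}\N_n$ for the resulting probability measure. The sequence $\N_n(0)$ is supermultiplicative, so it has a growth rate
\[
\lambda:=\lim_{n\to\infty}\N_n(0)^{1/n}=\sup_{n\geq1}\N_n(0)^{1/n}.
\]

Say that $\beta$ has \emph{height one} if it is a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$, and that it is \emph{hyperbolic} if in addition none of its Galois conjugates lies on the unit circle. The main theorem of Batsis and Kempton \cite[Theorem 1.1]{BK} says that, for hyperbolic $\beta$, the sequence $\lambda^{-n}\N_n(x)$ has a positive finite limit for each $x\in X(\beta)$, and that these limits have infinite sum.

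Their proof rests on a finite transition matrix, which is no longer available when $\beta$ has $r>0$ conjugates on the unit circle. In that case, which includes the Salem numbers in $(1,2)$, the best estimate that we know of is
\begin{equation}\label{known}
c\,n^{-r}\lambda^n\leq \N_n(0)\leq\lambda^n.
\end{equation}
See Cheng, Fang, Ma and Zhang \cite[(2.1)]{CFMZ2}, \cite[Proposition 2.1]{CFMZ3}, and see \cite{AFKP} for the earlier analogue for Garsia entropy. We remove the polynomial factor from \eqref{known}, and prove convergence, except when $\lambda$ takes its smallest possible value.

A number of height one is an algebraic unit. Let $\beta_1=\beta,\beta_2,\dots,\beta_d$ be its conjugates of modulus greater than one and let $M=|\beta_1\cdots\beta_d|$ be its Mahler measure. Counting lattice points gives $\lambda\geq 4/M$ (Lemma \ref{count}). We call $\beta$ \emph{critical} if it has height one and $\lambda=4/M$. Our results are as follows.

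\begin{theorem}\label{Thm1}
Let $\beta>1$ be any real number. Then
\[
\mu(x):=\lim_{n\to\infty}\frac{1}{\lambda^n}\N_n(x)
\]
exists and is finite for every $x\in X(\beta)$. If $\beta$ is not critical then $\mu(x)>0$ for every $x\in X(\beta)$, and $\mu$ has infinite total mass.
\end{theorem}

Hyperbolic numbers are not critical (Section \ref{necessity}), so this contains the theorem of Batsis and Kempton. Height one implies $\lambda>2$, so no number with $M\geq2$ is critical. A non-hyperbolic example is the root $\beta\approx1.34$ of
\[
z^8-z^7+z^6-z^5-z^4-z^3+z^2-z+1,
\]
for which $M\approx2.09$. The two quartic Salem numbers in $(1,2)$ are not critical either, by \cite[Theorem 1.1]{CFMZ1}. In general, a single $n$ with $\N_n(0)>(4/M)^n$ shows that $\beta$ is not critical.

In the hyperbolic case $\mu$ becomes a locally finite measure once each $x\in\mathbb Z[\beta]$ is replaced by the vector $x_e=(x_1,\dots,x_d)$ of its images under the embeddings $\beta\mapsto\beta_i$. This vector lies in the expanding space
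\[
\Ke:=\{t\in\mathbb C^d: t_j=\overline{t_i}\text{ whenever }\beta_j=\overline{\beta_i}\}\cong\mathbb R^d.
\]
For Pisot and Salem numbers, $\Ke=\mathbb R$ and $x_e=x$. Our second theorem determines exactly when this picture survives without hyperbolicity.

\begin{theorem}\label{Thm2}
Let $\beta>1$ have height one. The following are equivalent.
\begin{enumerate}
\item[(i)] $\beta$ is not critical.
\item[(ii)] $\mu\neq0$, and for each bounded $B\subset\Ke$ there are $C>0$ and $\theta\in(0,1)$ such that
\[
\sum_{x:\,x_e\in B}\big|\lambda^{-n}\N_n(x)-\mu(x)\big|\leq C\theta^n\qquad\text{for all }n.
\]
\item[(iii)] $\mu\neq0$, and $\sum_{x:\,x_e\in B}\mu(x)<\infty$ for each bounded $B\subset\Ke$.
\end{enumerate}
\end{theorem}

At a critical number a different rescaling produces a limit of a different kind.

\begin{theorem}\label{Thm3}
Let $\beta$ be critical. Then $\mu_n/\mu_n([0,1])$ converges vaguely to Lebesgue measure on $\mathbb R$ as $n\to\infty$ in a set of density one. If the Bernoulli convolution $\nu_\beta$ has a density $f\in L^2$, then the whole sequence $\beta^n\mu_n$ converges vaguely to $\|f\|_2^2$ times Lebesgue measure.
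\end{theorem}

We do not decide whether critical numbers exist. For Salem numbers this is the question of whether $\nu_\beta$ can have correlation dimension one, which is recorded as open in \cite{CFMZ3}.

The main work is in the implication (i)$\Rightarrow$(ii). We view $\mu_n$ as the law of a countable Markov chain and show that paths which stay far from the origin have exponentially small relative weight. This is a standard route to geometric convergence, in a theory going back to Vere-Jones \cite{VJ}. Baker's theorem and Garsia's separation argument \cite{Garsia} force the digits of a distant path to carry entropy. We then show that, if such paths were not negligible, repeated convolution would give $\lambda\leq4/M$. The idea that convolution drives positive entropy to its maximum is due to Lindenstrauss, Meiri and Peres \cite{LMP}. Our use of the central limit theorem scale by scale follows Hochman \cite{Hochman}; see Shmerkin \cite{Shmerkin} for related results on $L^q$ norms. Theorem \ref{Thm2} is similar in spirit to the theorem of Lindenstrauss and Schmidt \cite{LS} that singular invariant measures of totally irreducible non-hyperbolic toral automorphisms have finite central leaf measures.

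Section \ref{BC} concerns Bernoulli convolutions and contains the counterexample to Conjectures 1 and 2 of \cite{BK}. In Section \ref{existence} we show that $\mu$ always exists. In Section \ref{general} we prove (i)$\Rightarrow$(ii) and deduce Theorem \ref{Thm1}. Section \ref{critical} completes the proofs of Theorems \ref{Thm2} and \ref{Thm3}. Two technical lemmas are left to the appendix.

\section{Links to Bernoulli Convolutions}\label{BC}

The Bernoulli convolution $\nu_\beta$ is the law of $\sum_{i\geq1}a_i\beta^{-i}$, where the $a_i$ are independent and uniform in $\{0,1\}$. A Salem number $\beta\in(1,2)$ has height one and $M=\beta$, and the correlation dimension of $\nu_\beta$ is
\[
D_2=\frac{\log(4/\lambda)}{\log\beta},
\]
see \cite[(I.b)]{CFMZ3}. Thus $\beta$ is critical exactly when $D_2=1$, and we obtain a dichotomy.

\begin{corollary}
Let $\beta\in(1,2)$ be a Salem number.
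\begin{enumerate}
\item If $D_2<1$ then $\beta^{nD_2}\mu_n$ converges exponentially fast, in total variation on bounded intervals, to the atomic Radon measure $\mu\neq0$. Moreover
\[
(\nu_\beta\times\nu_\beta)\{(x,y):|x-y|\leq\e\}\asymp\e^{D_2}\qquad(0<\e\leq1).
\]
\item If $D_2=1$ then $\mu_n/\mu_n([0,1])$ tends to Lebesgue measure along a set of density one. If $\nu_\beta$ has an $L^2$ density then $\mu=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $Y$ be the difference of two independent samples from $\nu_\beta$. The law of $\beta^nY$ is the convolution of $\mu_n$ with the law of $Y$. So if $D_2<1$, Theorem \ref{Thm2} gives
\[
\beta^{nD_2}\,\PP(|Y|\leq\beta^{-n})\to\sum_x\mu(x)\PP(|x+Y|\leq1)\in(0,\infty).
\]
This proves the displayed estimate. The rest follows directly from Theorems \ref{Thm2} and \ref{Thm3}, since Lebesgue measure has no atoms.
\end{proof}

In particular, positivity of $\mu$ for every $\beta$ would rule out an $L^2$ density for every Salem number.

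Conjecture 1 of \cite{BK} predicts that $\dim_H\nu_\beta\to1$ along every sequence of Pisot numbers in $(1,2)$ whose degrees tend to infinity. Conjecture 2 there is an equidistribution statement for $\mu$ along such sequences in $(1,2-\e)$, and it implies the same conclusion by \cite[Theorem 2.1]{BK}. Both are false. The proof makes an argument of Erd\H os \cite{Erdos} uniform over a classical family of Pisot numbers, and is independent of the rest of the article.

\begin{theorem}
For $m\geq1$ let $\alpha_m>1$ be the root of $f_m(z)=z^m(z^2-z-1)+z^2-1$ outside the unit disc. Then $\alpha_m$ is a Pisot number of degree $m+2$, the sequence $\alpha_m$ converges to the golden mean $\phi$, and
\[
\limsup_{m\to\infty}\dim_H\nu_{\alpha_m}<1.
\]
\end{theorem}

\begin{proof}
Put $P=z^2-z-1$ and $Q=z^2-1$. At $z=e^{iu}$ we have $|Q|=2|\sin u|$ and $|P|^2=1+|Q|^2$. Hence $|Q/P|\leq2/\sqrt5$ and $|f_m|\geq\sqrt5-2$ on the unit circle. By Rouch\'e's theorem $f_m$ has $m+1$ roots in the open unit disc, and since $f_m(0)=-1$ it is irreducible. We have $f_m(1)<0<f_m(\phi)$, and $f_m(x)<0$ for fixed $x\in(1,\phi)$ and large $m$. This proves the first two claims.

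Write $\alpha=\alpha_m$, and expand $1/f_m=\sum_{j\in\mathbb Z}\xi_jz^j$ on the unit circle. By Parseval's identity, $\sum\xi_j^2<18$. The Laurent coefficients of $1/f_m$ at infinity are integers, so moving the contour across the pole $\alpha$ gives
\[
t\alpha^{-j}\equiv-\xi_j\pmod 1\quad\text{for all }j\in\mathbb Z,\qquad\text{where }t=\frac1{\alpha f_m'(\alpha)}.
\]
Next, on the unit circle,
\[
\frac1{f_m}=\sum_{k\geq0}z^{-m(k+1)}G_k,\qquad G_k=\frac{(-Q)^k}{P^{k+1}},\qquad |G_k|\leq\Big(\frac2{\sqrt5}\Big)^k.
\]
By partial fractions, the Fourier coefficients of $G_0$ have modulus at most $1/\sqrt5$. Those of $G_k$ with $k\geq1$ are bounded by the mean $a$ of $|Q|/(1+|Q|^2)$, and $a<1/2$. Each $G_k$ is independent of $m$ and has coefficients tending to zero, while the shifts $m(k+1)$ move apart as $m\to\infty$. Therefore
\[
\limsup_{m\to\infty}\,\sup_j|\xi_j|\leq\max\{1/\sqrt5,a\}<1/2.
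\]
Together with the bound on $\sum\xi_j^2$, this gives $c>0$ such that, for all large $m$ and all $n\in\mathbb Z$,
\[
|\widehat{\nu_\alpha}(t\alpha^n)|=\prod_{i\geq1}|\cos(\pi t\alpha^{n-i})|\geq\prod_{j\in\mathbb Z}|\cos(\pi\xi_j)|\geq c.
\]

Let $p_\e$ be the convolution of $\nu_\alpha$ with a centred Gaussian of variance $\e^2$, and let $h(\e)=-\int p_\e\log p_\e$. De Bruijn's identity \cite[Section 17.7]{CT} states that $h'(\e)=\e\int(p_\e')^2/p_\e$. Choose $s=t\alpha^n$ with $2\pi|s|\e\in[1/2,1]$. By Cauchy--Schwarz,
\[
\e h'(\e)\geq\e^2\Big(\int|p_\e'|\Big)^2\geq(2\pi s\e)^2e^{-(2\pi s\e)^2}|\widehat{\nu_\alpha}(s)|^2\geq\frac{c^2}{4e}.
\]
So $h(\e)\leq h(1)-\frac{c^2}{4e}\log(1/\e)$ for $\e<1$. The entropy of $\nu_\alpha$ with respect to a partition into intervals of length $\e$ is $h(\e)+\log(1/\e)+O(1)$. Since $\nu_\alpha$ is exact dimensional \cite{FengHu}, we conclude that $\dim_H\nu_\alpha\leq1-c^2/(4e)$.
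\end{proof}

\section{A First Step: Existence of the Limit}\label{existence}

In this section $\beta>1$ is arbitrary. Put $\rho=\lambda/4$, and write $[c_1\cdots c_n]=\sum_{i=1}^nc_i\beta^{n-i}$. Let $w$ be the probability on $\{-1,0,1\}$ with $w(0)=1/2$ and $w(\pm1)=1/4$. By \emph{the chain} we mean the Markov chain on $X(\beta)$ which moves from $x$ to $\beta x+c$ with probability $w(c)$. Started at $0$, it has law $\mu_n$ at time $n$.

\begin{lemma}\label{basic}
We have $\mu_n(x)\leq\mu_n(0)\leq\rho^n$ and $\mu_{m+n}(x)\geq\mu_m(0)\mu_n(x)$. Also $\rho<1$.
\end{lemma}

\begin{proof}
The first inequality is Cauchy--Schwarz, as in \cite{BK}, and the second holds because $\lambda=\sup\N_n(0)^{1/n}$. The third comes from paths which are at $0$ at time $m$. Finally choose $k$ with $\beta^k\geq2$. Distinct finite sets of powers of $\beta^k$ have distinct sums. Conditioning on $b$ and on all $a_i$ with $k\nmid n-i$ therefore gives $\mu_n(0)\leq2^{-n/k}$.
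\end{proof}

\begin{proposition}\label{limit}
The limit $\mu(x)=\lim\rho^{-n}\mu_n(x)$ exists for every $x\in X(\beta)$, and
\begin{equation}\label{dom}
\mu(0)\rho^{-n}\mu_n(x)\leq\mu(x)\leq\mu(0)\leq1\qquad\text{for all }n.
\end{equation}
Either $\mu=0$, or $\mu$ is positive on $X(\beta)$ and has infinite mass.
\end{proposition}

\begin{proof}
Let $u_n=\rho^{-n}\mu_n(0)$. Let $\rho^ne_n(x)$ be the probability that the chain started at $0$ is at $x$ at time $n$ and avoids $0$ at times $1,\dots,n-1$. Decomposing at the last visit to $0$ before time $n$ gives
\begin{equation}\label{renew}
\rho^{-n}\mu_n(x)=\sum_{j=1}^nu_{n-j}e_j(x).
\end{equation}
For $x=0$ this is a renewal equation with $e_1(0)>0$. As $u_n\leq1$, we have $\sum_je_j(0)\leq1$. If the sum is less than one then $\sum u_n<\infty$. If it equals one then $u_n$ converges by the Erd\H os--Feller--Pollard renewal theorem \cite[Chapter XIII]{Feller}. So $\mu(0)$ exists in both cases.

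If $\mu(0)=0$ then all the limits are zero, by Lemma \ref{basic}. Otherwise Fatou's lemma in \eqref{renew} gives $\sum_je_j(x)\leq1/\mu(0)$, and $\mu(x)$ exists by dominated convergence. Lemma \ref{basic} now gives \eqref{dom}. The first inequality there shows that $\mu$ is positive on $X(\beta)$ and has mass at least $\mu(0)\rho^{-n}$ for every $n$.
\end{proof}

If $\beta$ does not have height one then $\N_n(0)=2^n$, so $\lambda=2$ and $\mu(0)=1$. Theorem \ref{Thm1} therefore follows from Proposition \ref{limit} and the implication (i)$\Rightarrow$(ii) of Theorem \ref{Thm2}.

\section{Measures on the Spectra of Non-Critical Algebraic Integers}\label{general}

\subsection{Notation and a reduction}

From now on $\beta$ has height one, and has $r\geq0$ conjugates on the unit circle. Give $\Ke$ the Euclidean norm of $\mathbb C^d$. Let $A=\operatorname{diag}(\beta_1,\dots,\beta_d)$ and $\one=(1,\dots,1)$, so that $(\beta x)_e=Ax_e$, $\|A^{-1}\|<1$ and $|\det A|=M$. For $x\in\mathbb Z[\beta]$ let $|x|_u$ be the largest modulus of the images of $x$ under the $r$ embeddings which send $\beta$ to the unit circle. Let $X_n$ be the support of $\mu_n$.

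\begin{lemma}\label{count}
There is a constant $C$ such that at most $C(n+1)^r$ points $x\in X_n$ have $x_e$ in any given unit ball, and such that
\[
\#X_n\leq C(n+1)^rM^n,\qquad \#(X_n\cap[-1,1])\leq C(n+1)^r(M/\beta)^n.
\]
In particular $\rho\geq1/M$.
\end{lemma}

\begin{proof}
The embeddings of $\mathbb Q(\beta)$ together map $\mathbb Z[\beta]$ onto a lattice. The contracting coordinates are bounded on $X(\beta)$, and $x\in X_n$ satisfies $|x|_u\leq n$ and $|x_i|=O(|\beta_i|^n)$ for $i\leq d$. The three counts follow. The last claim holds because $\mu_n(0)\geq1/\#X_n$.
\end{proof}

Call $\beta$ \emph{non-degenerate} if no ratio of two distinct conjugates of $\beta$ is a root of unity.

\begin{lemma}\label{reduce}
It is enough to prove (i)$\Rightarrow$(ii) for non-degenerate $\beta$.
\end{lemma}

\begin{proof}
Choose $N\geq1$ minimising the degree of $\beta^N$, and put $s=[\mathbb Q(\beta):\mathbb Q(\beta^N)]$. The relative norm of $\beta$ is real and has modulus $\beta^s$, so $\alpha:=\beta^s$ lies in $\mathbb Q(\beta^N)$. By minimality every positive power of $\alpha$ generates this field. Hence $\alpha$ is non-degenerate, and $1,\beta,\dots,\beta^{s-1}$ is a basis of $\mathbb Q(\beta)$ over $\mathbb Q(\alpha)$.

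It follows that $\alpha$ has height one, and that the conjugates of $\beta$ are all the $s$th roots of the conjugates of $\alpha$. So the two numbers have the same Mahler measure. Sorting the digits by their position modulo $s$ gives, for $y^{(j)}\in\mathbb Z[\alpha]$,
\[
\mu_n^\beta\Big(\sum_{j=0}^{s-1}\beta^jy^{(j)}\Big)=\prod_{j=0}^{s-1}\mu^\alpha_{n_j}(y^{(j)}),\qquad n_j=\Big\lceil\frac{n-j}s\Big\rceil.
\]
As $\sum n_j=n$, the two numbers have the same $\rho$. By Vandermonde inversion, a bound on the expanding coordinates of $\sum\beta^jy^{(j)}$ gives a bound on those of each $y^{(j)}$. Thus (i) passes from $\beta$ to $\alpha$, and (ii) passes from $\alpha$ to $\beta$.
\end{proof}

\subsection{Stationary digit sequences}

Let $\PP$ be a shift invariant probability measure on sequences $(c_i)\in\{-1,0,1\}^{\mathbb Z}$, and put $Z_n=[c_1\cdots c_n]$. We write $H$ for Shannon entropy and $I$ for mutual information. This subsection is devoted to the following statement. Note that the logarithm in \eqref{hypA} is non-negative.

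\begin{proposition}\label{rigid}
Let $\beta$ be non-degenerate. Suppose that
\begin{equation}\label{hypA}
\EE\log\frac{\rho^n}{\mu_n(Z_n)}=o(n),
\end{equation}
and that for some $h>0$
\begin{equation}\label{hypB}
H(Z_n)\geq hn\qquad\text{for all }n.
\end{equation}
Then $\rho\leq1/M$.
\end{proposition}

Let $\F_m$ be the $\sigma$-algebra generated by $(c_i)_{i\leq m}$, and put
\[
Y_m=\sum_{i\geq1}c_{m+i}A^{-i}\one\in\Ke,\qquad\Sigma_m=\Cov(Y_m\mid\F_m).
\]
The vectors $Y_m$ are uniformly bounded, and
\begin{equation}\label{Y}
A^nY_m=[c_{m+1}\cdots c_{m+n}]_e+Y_{m+n}.
\end{equation}

We first show that entropy produces variance in every direction of $\Ke$. A non-zero linear functional on $\Ke$ has the form $\ell(t)=\sum a_it_i$. Let $\ell_m$ be the positive multiple of $\ell\circ A^{-m}$ whose coefficient vector has norm one. The next lemma is proved in the appendix.

\begin{lemma}\label{separate}
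Let $\beta$ be non-degenerate. There is $B>0$ with the following property. For every $\ell\neq0$ and $n\geq1$, the set of $m\in\mathbb N$ such that $|\ell_m(y_e-y'_e)|\leq e^{-Bn}$ for some distinct $y,y'\in X_n$ has upper density at most $e^{-n}$.
\end{lemma}

\begin{lemma}\label{variance}
Let $\beta$ be non-degenerate and assume \eqref{hypB}. Then the event $\Omega=\{\det\Sigma_0>0\}$ has positive probability and is shift invariant up to a null set.
\end{lemma}

\begin{proof}
On $\Omega^c$ we can choose an $\F_0$-measurable functional $\ell\neq0$ such that $\ell(Y_0)$ is $\F_0$-measurable. By \eqref{Y}, $\ell(A^{-1}Y_1)$ is then $\F_1$-measurable on $\Omega^c$. So $\Omega^c\subset\{\det\Sigma_1=0\}$ up to a null set. These events have the same probability, which proves invariance.

Suppose that $\PP(\Omega)=0$, so that $\ell$ is defined almost surely. Choose an integer $B'$ such that, for large $n$, the word
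\[
V=c_{m+n+1}\cdots c_{m+n+B'n}
\]
determines $Y_{m+n}$ up to an error of $\frac12e^{-Bn}$. Fix a large $n$. For $m\geq0$ put $y=[c_{m+1}\cdots c_{m+n}]$, and let $G_m\in\F_0$ be the event that the values of $\ell_{m+n}$ at distinct points of $X_n$ differ by more than $e^{-Bn}$.

By \eqref{Y}, the variable $\ell_{m+n}(y_e+Y_{m+n})$ is $\F_m$-measurable. So on $G_m$ the value $y$ is determined by $\F_m$ and $V$, and therefore
\[
H(y\mid\F_m,V)\leq\PP(G_m^c)\,n\log3.
\]
Put $I_n=I(c_1\cdots c_n;\F_0)=H(c_1\cdots c_n)-nH(c_1\mid\F_0)$, which is $o(n)$. We have $I(y;\F_m)\leq I_n$ and $I(y;V\mid\F_m)\leq I(\F_{m+n};V)=I_{B'n}$. Hence
\[
hn\leq H(y)\leq I_n+I_{B'n}+\PP(G_m^c)\,n\log3.
\]
Averaging over $m$, Lemma \ref{separate} and Fatou's lemma give $\inf_m\PP(G_m^c)\leq e^{-n}$. So $hn\leq o(n)$, a contradiction.
\end{proof}

The second ingredient says that a sum of many independent vectors with non-degenerate covariance is spread evenly over $L$ consecutive scales, with a constant that does not depend on $L$. Its proof is also in the appendix.

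\begin{lemma}\label{smooth}
For all $\theta,K_1>0$ there is $C_1$ with the following property. Let $L\in\mathbb N$ satisfy $\|A^{-L}\|\leq1/2$, and let $k$ be large enough in terms of $L,\theta,K_1$. Let $U=k^{-1/2}(U_1+\dots+U_k)$, where the $U_i\in\Ke$ are independent and centred, with $|U_i|\leq K_1$. Then for all $v\in\Ke$,
\[
\EE\, e^{-|A^L(v+U)|}\leq
\begin{cases}
C_1e^{-|v|}&\text{always},\\
C_1M^{-L}e^{-|v|}&\text{if }\Cov(U)\geq\theta\,\mathrm{Id}.
\end{cases}
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{rigid}]
Condition $\PP$ on the event $\Omega\in\F_0$ of Lemma \ref{variance}. This preserves stationarity, the matrices $\Sigma_m$ for $m\geq0$, and \eqref{hypA}. We no longer need \eqref{hypB}, so we may assume that $\Sigma_0$ is almost surely positive definite.

\emph{Step 1: choice of constants.} Let $\delta\in(0,1/2)$ and $K_1=2\sup|Y_0|$. Call a time $m$ \emph{bad} for a digit sequence unless $\Sigma_m\geq4\theta\,\mathrm{Id}$, where $\theta>0$ is chosen so that each time is bad with probability at most $\delta/4$. Let $C_1$ be given by Lemma \ref{smooth}. Take any $L$ with $\|A^{-L}\|\leq1/2$ and $K_1^2\|A^{-L}\|^2\leq2\theta$, and then take $k$ as in that lemma. Finally let $\e>0$, and let $n$ be a large multiple of $L$.

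Put $\mathcal T=\{0,L,\dots,n-L\}$. Let $E$ be the event that at most $\delta n/L$ times in $\mathcal T$ are bad and that $\mu_n(Z_n)\geq e^{-\e n}\rho^n$. By Markov's inequality and \eqref{hypA}, $\PP(E)\geq1/2$. Define a measure on $\mathbb Z[\beta]$ by $\eta(y)=\PP(E\cap\{Z_n=y\})$. We bound the largest atom of the convolution power $\eta^{*k}$ from both sides.

\emph{Step 2: the lower bound.} We use the Fourier transform on the compact dual of the discrete group $\mathbb Z[\beta]$. Since $\mu_n$ is the law of a difference of two independent identically distributed variables, $0\leq\widehat{\mu_n}\leq1$. Also $\int\widehat{\mu_n}=\mu_n(0)\leq\rho^n$. By Parseval and H\"older,
\[
\tfrac12e^{-\e n}\rho^n\leq\sum_y\eta(y)\mu_n(y)\leq\int|\widehat\eta|\,\widehat{\mu_n}\leq\Big(\int|\widehat\eta|^{2k}\Big)^{\frac1{2k}}\rho^{n(1-\frac1{2k})}.
\]
As $\int|\widehat\eta|^{2k}=\sum_y\eta^{*k}(y)^2\leq\max_y\eta^{*k}(y)$, we get
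\begin{equation}\label{lower}
\max_y\eta^{*k}(y)\geq4^{-k}e^{-2k\e n}\rho^n.
\end{equation}

\emph{Step 3: the upper bound.} Take $k$ independent digit sequences with law $\PP$, indicated by superscripts, and let $\mathcal G_m$ be generated by all their digits up to time $m$. Fix $y\in\mathbb Z[\beta]$ and set
\[
v_m=\frac1{\sqrt k}A^m\Big(\sum_{i=1}^k\EE(Y_0^{(i)}\mid\mathcal G_m)-A^{-n}y_e\Big).
\]
By \eqref{Y} we have $v_{m+L}=A^L(v_m+U)$, where $U=k^{-1/2}\sum_iU_i$ and
\[
U_i=\EE(Y_m^{(i)}\mid\F^{(i)}_{m+L})-\EE(Y_m^{(i)}\mid\F^{(i)}_m).
\]
Given $\mathcal G_m$, the $U_i$ are independent, centred and bounded by $K_1$. By the law of total variance and \eqref{Y}, the conditional covariance of $U_i$ is at least $\Sigma_m^{(i)}-K_1^2\|A^{-L}\|^2\,\mathrm{Id}$.

Call $m\in\mathcal T$ \emph{good} if it is bad for at most half of the $k$ sequences. This event is in $\mathcal G_m$, and on it $\Cov(U\mid\mathcal G_m)\geq\theta\,\mathrm{Id}$. Let $N$ be the number of good times. Applying Lemma \ref{smooth} conditionally at $m=n-L,\dots,L,0$ in turn gives
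\[
\EE\big(M^{LN}e^{-|v_n|}\big)\leq C_1^{n/L}.
\]
If all $k$ sequences lie in $E$ then $LN\geq(1-2\delta)n$. If $\sum_iZ_n^{(i)}=y$ then $|v_n|\leq K_1\sqrt k$, by \eqref{Y}. The probability that both happen is $\eta^{*k}(y)$, so
\begin{equation}\label{upper}
\eta^{*k}(y)\leq e^{K_1\sqrt k}\,C_1^{n/L}M^{-(1-2\delta)n}.
\end{equation}

Comparing \eqref{lower} with \eqref{upper} as $n\to\infty$ gives $\rho\leq e^{2k\e}C_1^{1/L}M^{-(1-2\delta)}$. Now let $\e\to0$, then $L\to\infty$, and then $\delta\to0$.
\end{proof}

\subsection{Paths far from the origin}

Fix $K\geq\max_{i\leq d}(|\beta_i|-1)^{-1}$ and let
\[
S=\{x\in X(\beta):|x_i|\leq K\text{ for all }i\leq d\}.
\]
Once the chain leaves $S$ it cannot return. For each $R$ only finitely many $x\in S$ have $|x|_u<R$.

We use the following consequence of Baker's theorem \cite[Theorem 3.1]{Baker}. If $\zeta$ is algebraic, has modulus one and is not a root of unity, then there is $\kappa>0$ such that $|\zeta^p-1|\geq(2p)^{-\kappa}$ for all $p\geq1$. Fix one $\kappa$ which works for all conjugates of $\beta$ on the unit circle, and put
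\[
\gamma=\frac1{\kappa+2},\qquad T(x)=\lfloor|x|_u^\gamma\rfloor.
\]

\begin{proposition}\label{far}
Let $\beta$ be non-degenerate, with $r>0$ and $\rho>1/M$. There are $R_0\geq1$ and $\rho_1\in(0,\rho)$ such that, for every $x\in S$ with $|x|_u\geq R_0$, the chain started at $x$ is in $S$ at time $T(x)$ with probability at most $\rho_1^{T(x)}$.
\end{proposition}

\begin{proof}
Suppose not. Then for each $j$ there is a point $x\in S$, with $R=|x|_u\geq j$ and $T=T(x)$, for which this probability exceeds $(\rho e^{-1/j})^T$. Let $P_j$ be the law of the digits $c_1\cdots c_T$ conditioned on the event in question. The corresponding states $x(0)=x,x(1),\dots,x(T)$ all lie in $S$. Extend the digit sequence by zeros, and average $P_j$ over the shifts by $0,\dots,T-1$. Along a subsequence these averages converge weakly to a shift invariant measure $\PP$. We show that $\PP$ satisfies \eqref{hypA} and \eqref{hypB}, contradicting Proposition \ref{rigid}. Fix $n\geq1$.

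\emph{Proof of \eqref{hypA}.} The relative entropy $D$ of $P_j$ with respect to $w^{\otimes T}$ is at most $T(\log(1/\rho)+1/j)$. By the chain rule $D=\sum_{i=1}^TD_i$, where $D_i\geq0$ is the mean relative entropy of the law of $c_i$ given $c_1\cdots c_{i-1}$ with respect to $w$.

For $0\leq m\leq T-n$ put $y_m=[c_{m+1}\cdots c_{m+n}]$. We have $\beta^nx(m)+y_m\in S$. So by Lemma \ref{count}, once $c_1\cdots c_m$ is given, $y_m$ takes at most $C(n+1)^r$ values, where $C$ depends only on $\beta$ and $K$. Passing from a word to its value does not increase relative entropy, and hence
\[
D_{m+1}+\dots+D_{m+n}\geq\EE_{P_j}\log\frac1{\mu_n(y_m)}-\log\big(C(n+1)^r\big).
\]
The left hand sides sum over $m$ to at most $nD$. Dividing by $T$ and letting $j\to\infty$ gives
\[
\EE\log\frac{\rho^n}{\mu_n(Z_n)}\leq\log\big(C(n+1)^r\big).
\]

\emph{Proof of \eqref{hypB}.} For large $j$ the states $x(0),\dots,x(T)$ are distinct. Indeed, let $\beta\mapsto\zeta$ be an embedding at which $|x|_u$ is attained. The image of each $x(m)$ under it has modulus at least $R-T\geq R/2$. If $x(m+p)=x(m)$ with $p\geq1$, then $(R/2)|\zeta^p-1|\leq p$. This gives $R\leq(2T)^{\kappa+1}$, which is false for large $R$.

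Put $C_2=(r+1)/\log\beta$, and let $N$ be the least multiple of $n$ with $N\geq C_2\log R$. We claim that the numbers
\[
z_m=[c_{m+1}\cdots c_{m+N}],\qquad0\leq m\leq T-N,
\]
are also distinct. If $z_m=z_{m'}$ then $\beta^N(x(m)-x(m'))=x(m+N)-x(m'+N)$, so $|x(m)-x(m')|\leq2K\beta^{-N}$. The other conjugates of $x(m)-x(m')$ are $O(R)$ at the $r$ embeddings on the unit circle and $O(1)$ at the rest. Its norm is therefore $O(R^r\beta^{-N})=O(1/R)$. The norm is an integer, so it vanishes, and $m=m'$.

Now choose $m$ uniformly from $\{0,\dots,T-N\}$, independently of the digits. Then
\[
H(z_m)\geq H(z_m\mid c_1\cdots c_T)=\log(T-N+1)=\gamma\log R+o(1).
\]
On the other hand $z_m$ is determined by the values of $N/n$ consecutive blocks of length $n$. Since $N/T\to0$, the laws of these values converge, uniformly over the blocks, to the law of $Z_n$ under $\PP$. So $H(z_m)\leq(N/n)(H(Z_n)+o(1))$, and in the limit $H(Z_n)\geq n\gamma/C_2$.
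\end{proof}

\subsection{Exponential convergence}\label{expconv}

We now prove (i)$\Rightarrow$(ii) in Theorem \ref{Thm2}. Choose $K$ so large that $S$ contains every $x\in X(\beta)$ with $x_e\in B$.

Suppose first that $r>0$. By Lemma \ref{reduce} we may take $\beta$ to be non-degenerate, so that Proposition \ref{far} applies. Let $F=\{x\in S:|x|_u<R_0\}$, a finite set containing $0$. For $x\in F$, $y\in S$ and $n\geq1$, let $E_n(x,y)$ be the probability that the chain started at $x$ is at $y$ at time $n$ and avoids $F$ at times $1,\dots,n-1$. We claim that, for large $n$,
\begin{equation}\label{excursion}
\sum_{y\in S}E_n(x,y)\leq\rho_1^{\,n-2-T_n},\qquad\text{where }T_n=(R_0+n)^\gamma=o(n).
\end{equation}

Let $x(m)$ be the state at time $m$. Put $\tau_0=1$, and $\tau_{i+1}=\tau_i+T(x(\tau_i))$ for as long as $x(\tau_i)\in S\setminus F$. Let $W_i=\rho_1^{-\tau_i}$ if $x(\tau_0),\dots,x(\tau_i)$ all lie in $S\setminus F$, and let $W_i=0$ otherwise. By Proposition \ref{far}, $(W_i)$ is a supermartingale with $W_0\leq\rho_1^{-1}$. A path counted in \eqref{excursion} lies in $S\setminus F$ at times $1,\dots,n-1$, and has $T(x(m))\leq T_n$ at those times. So some $\tau_i$ lies in $[n-1-T_n,n-1]$, and then $W_i\geq\rho_1^{-(n-1-T_n)}$. The maximal inequality for non-negative supermartingales gives \eqref{excursion}.

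It follows that $E(z)=\sum_{n\geq1}E_nz^n$, regarded as a matrix with finitely many rows in $\ell^1(S)$, is holomorphic on a disc of radius greater than $1/\rho$. If instead $r=0$ then $S$ is finite, and we take $F=S$. Then $E_n=0$ for $n\geq2$, and the same conclusion holds without assuming (i).

Let $E_F(z)$ be the $F\times F$ block of $E(z)$. Cutting paths at their visits to $F$ gives, for small $z$,
\[
G(z):=\sum_{n\geq0}z^n\mu_n|_S=\delta_0+\delta_0\big(\mathrm{Id}-E_F(z)\big)^{-1}E(z).
\]
So $G$ extends to an $\ell^1(S)$-valued meromorphic function on a disc of radius greater than $1/\rho$. Its principal parts can be read off coordinate by coordinate. By Lemma \ref{basic} there are no poles with $|z|<1/\rho$. If $|z_0|=1/\rho$ and $x\in S$, then Proposition \ref{limit} gives
\[
\lim_{s\uparrow1}(1-s)G(sz_0)(x)=
\begin{cases}\mu(x)&\text{if }z_0=1/\rho,\\0&\text{otherwise.}\end{cases}
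\]
Hence $\mu|_S\in\ell^1(S)$, and $G(z)-(1-\rho z)^{-1}\mu|_S$ is holomorphic on a disc of radius greater than $1/\rho$. By Cauchy's estimates,
\[
\sum_{x\in S}|\rho^{-n}\mu_n(x)-\mu(x)|\leq C\theta^n
\]
for some $\theta<1$. Finally $\mu(0)>0$, since otherwise $\mu_n(0)\leq C(\theta\rho)^n$, contrary to the definition of $\rho$. This proves (ii), and with it Theorem \ref{Thm1}. \qed

\section{The Critical Case}\label{critical}

We take Fourier transforms on $\Ke$ with respect to the non-degenerate real form $\langle t,s\rangle=\sum_it_is_i$, for which $A$ is symmetric, and with respect to the self-dual Haar measure $dt$. Put
\[
g(t)=\cos^2(\pi\langle t,\one\rangle),\qquad\Phi(t)=\prod_{j\geq1}g(A^{-j}t),\qquad d\omega_n(t)=M^n\prod_{j=0}^{n-1}g(A^jt)\,dt.
\]
The function $\Phi$ is continuous, has $\Phi(0)=1$, and vanishes only where one of its factors does. A change of variables gives
\begin{equation}\label{F1}
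\int_E\Phi\,d\omega_n=\int_{A^nE}\Phi(t)\,dt.
\end{equation}
The measure $\omega_n$ is the Fourier transform of $M^n\mu_n$, placed on $\Ke$. So for an even Schwartz function $\psi$,
\begin{equation}\label{F2}
\int\widehat\psi(s-t)\,d\omega_n(s)=M^n\sum_x\mu_n(x)\psi(x_e)\cos(2\pi\langle t,x_e\rangle).
\end{equation}

\subsection{Completion of the proof of Theorem \ref{Thm2}}\label{necessity}

Clearly (ii) implies (iii). Suppose that (iii) holds and that $\rho=1/M$. We reach a contradiction using frequencies of the kind considered by Erd\H os \cite{Erdos} and Salem \cite{Salem}.

Fix an even, smooth, compactly supported $\psi\geq0$ with $\psi(0)=1$ and $\widehat\psi\geq0$, and put $\psi_\Lambda=\psi(\cdot/\Lambda)$. By \eqref{dom} and (iii), the right hand side of \eqref{F2} for $\psi_\Lambda$ is bounded uniformly in $n$ and $t$, and it converges to
\[
\Psi_\Lambda(t)=\sum_x\mu(x)\psi_\Lambda(x_e)\cos(2\pi\langle t,x_e\rangle).
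\]
Taking $\Lambda=1$, we see that the $\omega_n$-mass of a unit ball is bounded independently of $n$ and of the ball. By \eqref{F1}, $\Phi$ is integrable. Applying \eqref{F1} again,
\begin{equation}\label{vanish}
\int_E\Phi\,d\omega_n\to0\qquad\text{for every compact }E\not\ni0.
\end{equation}

Choose $\e>0$ such that $|\langle A^{-j}s,\one\rangle|\leq1/8$ whenever $|s|\leq\e$ and $j\geq0$. Since $\widehat\psi$ decays rapidly, we can fix $\Lambda$ so large that
\[
\int_{|s-t|>\e}\widehat{\psi_\Lambda}(s-t)\,d\omega_n(s)\leq\mu(0)/4\qquad\text{for all }n\text{ and }t.
\]
Take a finite set $X'\subset X(\beta)$ which contains $1$ and carries nine tenths of the sum $\Psi_\Lambda(0)$. By Minkowski's theorem there are non-zero $\tau\in\mathbb Z[\beta]$ whose non-expanding coordinates are all as small as we like. The trace of $\beta^J\tau x$ is an integer. So we can choose $\tau$ such that $\langle A^J\tau_e,x_e\rangle$ is within $1/20$ of an integer for all $J\geq0$ and $x\in X'$. Then $\Psi_\Lambda(A^J\tau_e)\geq\Psi_\Lambda(0)/2\geq\mu(0)/2$. Writing $E_J$ for the closed ball of radius $\e$ about $A^J\tau_e$, we deduce that
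\[
\liminf_{n\to\infty}\omega_n(E_J)>0\qquad\text{for every }J\geq0.
\]

For large $J$ we have $0\notin E_J$, so to contradict \eqref{vanish} it is enough to show that $\Phi$ has no zero in $E_J$. Put $a_i=\langle A^i\tau_e,\one\rangle$ for $i\in\mathbb Z$. We need
\[
a_{J-j}+\langle A^{-j}s,\one\rangle\notin\tfrac12+\mathbb Z\qquad(j\geq1,\ |s|\leq\e).
\]
For $j\leq J$ this holds because $a_{J-j}$ is within $1/20$ of an integer. Since $\beta$ is a unit, every $a_i$ is an algebraic integer and so is not in $\frac12+\mathbb Z$. Also $a_i\to0$ as $i\to-\infty$. Hence $\{a_i:i<0\}$ is at positive distance from $\frac12+\mathbb Z$, which deals with all $j>J$ once $J$ is large. \qed

\medskip

For hyperbolic $\beta$ we obtained (ii) in Section \ref{expconv} with no assumption on $\rho$. So hyperbolic numbers are not critical, and in particular no Pisot number is critical.

\subsection{Proof of Theorem \ref{Thm3}}

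We now work on the real line. Define $g$, $\Phi$ and $\omega_n$ as above, with $\Ke$, $A$ and $M$ replaced by $\mathbb R$, $\beta$ and $\beta$. Then \eqref{F1} and \eqref{F2} hold with the same replacements, and $\Phi=|\widehat{\nu_\beta}|^2$. Put $J=[-1/4,1/4]$ and
\[
b_n=\int_{\beta^nJ}\Phi(t)\,dt=\int_J\Phi\,d\omega_n.
\]
This sequence is increasing, and $b_n\asymp\omega_n(J)$ because $\Phi>0$ on $J$.

Apply \eqref{F2} to a non-zero $\psi\geq0$ for which $\widehat\psi\geq0$ is supported in $J$. The right hand side is largest at $t=0$, so
\begin{equation}\label{tb}
\omega_n([t,t+1])\leq Cb_n\qquad\text{for all }n\text{ and }t.
\end{equation}
Next apply \eqref{F2} at $t=0$ to a non-zero $\psi\geq0$ supported in $[-1,1]$, with $\widehat\psi\geq0$. Here $\widehat\psi>0$ on $J$. Using Lemma \ref{count} and $\mu_n(x)\leq M^{-n}$, we get
\[
b_n\leq C\beta^n\mu_n([-1,1])\leq C'(n+1)^r.
\]
The non-negative numbers $\log(b_{n+1}/b_n)$ therefore have Ces\`aro means tending to zero. So there is a set of $n$ of density one along which
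\begin{equation}\label{slow}
b_{n+j}/b_n\to1\qquad\text{for every }j\in\mathbb Z.
\end{equation}

By \eqref{tb} the measures $\omega_n/b_n$ are vaguely precompact. Let $\omega$ be a limit point along this set. By \eqref{F1} and \eqref{slow} we have $\Phi\,\omega=\delta_0$, so $\omega-\delta_0$ is carried by the countable zero set of $\Phi$. For each $j$, and each open interval $V$ of length at most $\beta^{-j}$, \eqref{tb} gives
\[
\omega_n(V)\leq\omega_{n-j}(\beta^jV)\,\sup_{s\in V}\prod_{i=0}^{j-1}g(\beta^is)\leq Cb_n\sup_{s\in V}\prod_{i=0}^{j-1}g(\beta^is).
\]
Hence $\omega(\{t\})\leq C\prod_{i\geq0}\cos^2(\pi\beta^it)$ for every $t$. Pisot's theorem \cite[Chapter I]{Salem} states that if $\sum_i\sin^2(\pi\beta^it)<\infty$ for some real $t\neq0$, then $\beta$ is a Pisot number. A critical number is not Pisot, so $\omega=\delta_0$.

Thus $\omega_n/b_n\to\delta_0$ vaguely along our set, and by \eqref{tb} also as tempered distributions. Inverting the Fourier transform, $\beta^n\mu_n/b_n$ converges vaguely to Lebesgue measure, which gives the first assertion. If $\nu_\beta$ has a density $f\in L^2$ then $b_n\to\|f\|_2^2$. In that case \eqref{slow} holds along all of $\mathbb N$, which gives the second. \qed

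\section{Appendix}

\begin{proof}[Proof of Lemma \ref{separate}]
Let $\mathcal I\subset\{1,\dots,d\}$ be a non-empty set of indices on which $|\beta_i|$ is constant, and put $\zeta_i=|\beta_i|/\beta_i$. We first find $C$ and $N\geq1$ such that, for all non-zero $(b_i)\in\mathbb C^{\mathcal I}$ and all $\e>0$, the set
\begin{equation}\label{small}
\Big\{m\in\mathbb N:\Big|\sum_{i\in\mathcal I}b_i\zeta_i^m\Big|\leq\e\max_i|b_i|\Big\}
\end{equation}
has upper density at most $C\e^{1/N}$.

The sequence $(\zeta_i^m)_{i\in\mathcal I}$ is equidistributed in its closure $\Gamma$, a compact group. So it is enough to bound the Haar measure of the corresponding closed subset of $\Gamma$. For $i\neq j$ the ratio $\zeta_i/\zeta_j=\beta_j/\beta_i$ has infinite order. The coordinate characters are therefore distinct on the identity component of $\Gamma$, which is a torus. Hence there is a homomorphism $z\mapsto(z^{k_i})_{i\in\mathcal I}$ from the unit circle to $\Gamma$ with the integers $k_i$ distinct.

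For $\chi\in\Gamma$, the sum $\sum b_i\chi_iz^{k_i}$ is a power of $z$ times a polynomial $p(z)=a\prod_l(z-\alpha_l)$, whose degree is at most some fixed $N$. We have $\max|b_i|\leq2^N|a|\prod_l\max(1,|\alpha_l|)$. For $|z|=1$ we also have $|z-\alpha|\geq\frac12\max(1,|\alpha|)\min(1,|z-\alpha|)$. Thus
\[
|p(z)|\geq4^{-N}\max_i|b_i|\prod_l\min(1,|z-\alpha_l|),
\]
and so $|p(z)|\leq\e\max|b_i|$ only on a subset of the circle of measure $O(\e^{1/N})$. Integrating over $\chi$ gives the bound for \eqref{small}. There are finitely many sets $\mathcal I$, so $C$ and $N$ may be taken to depend only on $\beta$.

Now let $\ell(t)=\sum a_it_i$. Among the indices with $a_i\neq0$, let $\mathcal I$ consist of those for which $|\beta_i|$ is least. Scale $\ell$ so that $\sum_{i\in\mathcal I}|a_i|^2=1$. Let $v=y-y'$, where $y,y'\in X_n$ are distinct. As $m\to\infty$,
\[
\ell_m(v_e)=\sum_{i\in\mathcal I}a_iv_i\zeta_i^m+o(1).
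\]
All conjugates of $v$ have modulus at most $e^{O(n)}$, and its norm is a non-zero integer. So $\max_{i\in\mathcal I}|a_iv_i|\geq e^{-C'n}$, where $C'$ depends only on $\beta$. There are at most $5^n$ choices of $v$. The upper density in the lemma is therefore at most $5^nC(2e^{(C'-B)n})^{1/N}$, and this is at most $e^{-n}$ if $B$ is large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
Constants $C$ below depend only on $\theta$, $K_1$ and $d$. Hoeffding's inequality, applied to each coordinate, gives $\EE e^{2|U|}\leq C$. The first bound follows, because $|A^L(v+U)|\geq|v|-|U|$. We also have $|A^L(v+U)|\geq2|v|-2|U|$, so the expectation is at most $Ce^{-2|v|}$. This gives the second bound when $|v|\geq L\log M$.

Suppose that $|v|\leq L\log M$ and $\Cov(U)\geq\theta\,\mathrm{Id}$. Let $U'$ be a centred Gaussian with the same covariance as $U$. This covariance lies between $\theta\,\mathrm{Id}$ and $K_1^2\,\mathrm{Id}$, so the density of $U'$ at $u$ is at most $Ce^{-|u|}$. Hence
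\[
\EE\,e^{-|A^L(v+U')|}\leq C\int e^{-|A^Lu|-|u-v|}\,du\leq Ce^{-|v|}\int e^{-|A^Lu|/2}\,du\leq CM^{-L}e^{-|v|}.
\]
For fixed $L$ the functions $u\mapsto e^{-|A^L(v+u)|}$ are uniformly bounded and uniformly Lipschitz. By the central limit theorem for triangular arrays, and compactness of the set of possible covariances, the bounded Lipschitz distance between the laws of $U$ and $U'$ tends to zero as $k\to\infty$, uniformly in the choice of the $U_i$. So for large $k$, replacing $U'$ by $U$ changes the expectation by at most $M^{-2L}\leq M^{-L}e^{-|v|}$.
\end{proof}

\section{Further Questions}

\textbf{Question 1:} Is there a critical number? If not, Theorem \ref{Thm1} gives a positive limit measure for every $\beta>1$. A critical number must have a conjugate on the unit circle and Mahler measure less than $2$.

\medskip\noindent
\textbf{Question 2:} If $\beta$ is critical, must $\mu$ vanish, and does the first limit in Theorem \ref{Thm3} hold along all of $\mathbb N$? For Salem numbers, the only case left open is that in which $D_2=1$ but $\nu_\beta$ has no $L^2$ density.

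\medskip\noindent
\textbf{Question 3:} Does the description of the ratios $\mu(x+v)/\mu(x)$ in terms of the contracting coordinates of $x$, given in \cite[Theorem 1.3]{BK}, extend to all non-critical numbers of height one?

\medskip\noindent
\textbf{Question 4:} For each $\e>0$, is $\dim_H\nu_\beta$ bounded away from one over all Pisot numbers in $(1,2-\e)$?

\end{document}
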